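\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Central limit theorems for multiple stochastic integrals by repeated
differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nualart and Ortiz-Latorre, which
says that asymptotic normality in a fixed Wiener chaos can be read from the
fourth moment, from the contractions of the kernel, or from the norm of the
Malliavin derivative. The contractions are the covariance matrices of the
successive derivatives, and one two-sided inequality, applied to each
derivative in turn, links the three criteria. We use neither the product
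formula, nor a count of permutations, nor the hypercontractivity theorem.
\end{abstract}

\section{Introduction}

Let $F_k=I_n(f_k)$ be multiple stochastic integrals of a common order
$n\geq 2$, with symmetric kernels and with variances tending to one. Nualart
and Peccati \cite{NuPe} discovered the equivalence of the first three
conditions below, and Nualart and Ortiz-Latorre \cite[Theorem 4]{NuOr} added
the fourth:

\begin{description}
\item[i)] the law of $F_k$ converges weakly to $N(0,1)$;
\item[ii)] $\E[F_k^4]\to 3$;
\item[iii)] $f_k\otimes_l f_k\to 0$ for $l=1,\dots,n-1$;
\item[iv)] $\|DF_k\|_H^2\to n$ in $L^2(\Omega)$.
\end{description}

All or part of this result has since been reproved by Stein's method
\cite{NoPe09,NoPe12}, by the method of moments \cite{No,Jo}, through
asymptotic independence \cite{NoRo}, and with exchangeable pairs
\cite{NoZh}. Ledoux \cite{Le} introduced a spectral approach, which Azmoodeh,
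Campese and Poly \cite{ACP} reduced to a few lines. Together with
hypercontractivity, their argument is the shortest known to us for the
equivalence of i), ii) and iv).

That argument does not treat iii). In the proofs we know, iii) is brought in
by a separate computation in two parts. First, the product formula for
multiple integrals expands $F_k^2$ or $\|DF_k\|_H^2$ in terms of the
\emph{symmetrized} contractions. Second, the contractions themselves are
recovered from the identity
\begin{equation}\label{count}
(2n)!\,\|f\widetilde{\otimes}f\|^2
=(n!)^2\sum_{l=0}^{n}\binom{n}{l}^2\|f\otimes_l f\|^2
\end{equation}
of \cite{NuPe}, which is obtained by classifying and counting the
permutations of $2n$ variables (see \cite[Section 4]{No} or
\cite[Chapter 5]{NoPe12}).

Our purpose is to show that this separate computation is unnecessary. If
$F=I_n(f)$, then $f\otimes_{n-r}f$ is, up to a constant, the covariance matrix
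of the random vector $D^rF$. Let $\E[F^2]=1$ and let $S_r$ be $\|D^rF\|^2$
divided by its mean. Written for vectors, the spectral argument gives
\begin{equation}\label{chain}
\E[S_r^2]\ \geq\ \E[S_{r+1}^2]+2\,\|n!\,f\otimes_{n-r}f\|^2,
\qquad 0\leq r\leq n-1.
\end{equation}
Thus $\E[S_r^2]$ decreases from $\E[F^4]$ to $1$, and the first step is at
least $2$. If $\E[F^4]$ is close to $3$, all the other steps must be small.
This proves ii)$\Rightarrow$iv)$\Rightarrow$iii) at once. A reverse
inequality, which needs only the leading terms of a polynomial, gives
iii)$\Rightarrow$iv). The integration by parts behind (\ref{chain}) also
yields the moment bound needed for i)$\Rightarrow$ii).

Several ingredients come from earlier work. The recursion leading from $S_r$
to $S_{r+1}$ belongs to the calculus of iterated gradients in \cite{Le}. The
first inequality in (\ref{spec}) is from \cite{ACP}, where the case $r=0$ of
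(\ref{chain}) is proved with a better constant; it was applied to products of
two eigenfunctions in \cite{CNPP}, and to Hilbert-valued variables in
\cite{BoCa}. The weaker form $\Var S\geq 2\|C\|^2$ of part (a) of
Lemma \ref{key} also follows from the formula for the covariance of squares in
\cite{NoRo}, which rests on a count like (\ref{count}). For
iv)$\Rightarrow$i) we keep the differential equation of \cite{NuOr},
integrated as in \cite{CNPP}. The sixth moment bound is classical, and we
claim no novelty for it. What we have not found in the literature is the use
of the two-sided inequality of Lemma \ref{key} along the successive
derivatives, so that one argument handles ii), iii) and iv) together.

Section 2 fixes the notation and proves that inequality. In Section 3 we
iterate it and deduce the theorem.

\section{Preliminaries and notation}

Throughout, $X$ is an isonormal Gaussian process over a real separable
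Hilbert space $H$ with orthonormal basis $(e_i)$, and $\xi_i=X(e_i)$. We write
$J_m$ for the projection on the $m$th Wiener chaos, $I_m$ for the multiple
integral of order $m$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Norms
without a subscript are Hilbert norms of vectors, matrices or tensors. We
identify a tensor with its array of coordinates, and call it \emph{finite} if
only finitely many of them are nonzero. For $f$ in the space $H^{\odot n}$ of
symmetric tensors, the contraction $f\otimes_l f$ is the matrix
\[
(f\otimes_l f)(a,b)=\langle f(a,\cdot),f(b,\cdot)\rangle_{H^{\otimes l}},
\]
where $a$ and $b$ are multi-indices of length $n-l$. By the Cauchy--Schwarz
inequality it depends continuously on $f$.

A \emph{polynomial} will mean a polynomial in finitely many $\xi_i$. On smooth
functions of these variables the Malliavin derivative $D$ is the gradient,
and the Ornstein--Uhlenbeck operator is
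$L=\sum_i(\partial_i^2-\xi_i\partial_i)$. We use only the following basic
facts; see \cite[Chapter 1]{Nu}.

\begin{description}
\item[(P1)] A polynomial $Q$ of degree at most $p$ is the orthogonal sum of the
polynomials $J_0Q=\E[Q],\,J_1Q,\dots,J_pQ$, and $LJ_jQ=-jJ_jQ$.

\item[(P2)] For finite $g\in H^{\otimes m}$, the variable $I_m(g)$ equals
$\sum g(i_1,\dots,i_m)\,\xi_{i_1}\cdots\xi_{i_m}$ plus a polynomial of lower
degree, and $\E[I_m(g)^2]\leq m!\|g\|^2$. For all $g,h\in H^{\odot m}$,
\[
\E[I_m(g)I_m(h)]=m!\langle g,h\rangle,\qquad
DI_m(g)=m\sum_i I_{m-1}(g(i,\cdot))\,e_i .
\]

\item[(P3)] (Integration by parts.) If $Q$ is a polynomial, and $G$ is a
polynomial or $G=e^{itQ}$, then $\E[G\,LQ]=-\E[\langle DG,DQ\rangle]$.
\end{description}

Fix $m\geq 1$ and put $A=\mathrm{Id}+L/(2m)$. If $U$ and $V$ are polynomials in
the $m$th chaos, the Leibniz rule gives
$L(UV)=-2mUV+2\langle DU,DV\rangle$, that is,
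\begin{equation}\label{leib}
A(UV)=\frac1m\langle DU,DV\rangle .
\end{equation}
The operator $A$ multiplies the $j$th chaos by $1-j/(2m)$, a number which lies
in $[0,1]$ for $j\leq 2m$ and equals $1$ for $j=0$. Hence every polynomial $Q$
of degree at most $2m$ satisfies $\E[AQ]=\E[Q]$ and
\begin{equation}\label{spec}
\E[Q\,AQ]\ \geq\ \E[(AQ)^2]\ \geq\ (\E[Q])^2 .
\end{equation}

The whole proof rests on the next lemma, which compares a vector in the $m$th
chaos with its derivative.

\begin{lemma}\label{key}
Let $U_a=I_m(u_a)$ be finitely many integrals of order $m\geq1$ with finite
symmetric kernels, and set
\[
S=\sum_a U_a^2,\qquad T=\frac1m\sum_a\|DU_a\|^2,\qquad C(a,b)=\E[U_aU_b].
\]
Then
\begin{description}
\item[(a)] $\Var S\ \geq\ 2\|C\|^2+\Var T$,
\item[(b)] $\Var S\ \leq\ \binom{2m}{m}\|C\|^2+4m^2\Var T$,
\item[(c)] $\|S\|_3\leq 5\|T\|_3$.
\end{description}
\end{lemma}

\begin{proof}
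By (\ref{leib}) we have $T=AS$. In particular $\E[T]=\E[S]$ and
$S-T=-LS/(2m)$. Note also that $DS=2\sum_aU_aDU_a$.

(a) By (P3) and (\ref{leib}),
\[
\E[S^2]-\E[S\,AS]=\frac1{2m}\E[\|DS\|^2]
=2\sum_{a,b}\E[U_aU_b\,A(U_aU_b)] .
\]
By (\ref{spec}), $\E[S\,AS]\geq\E[T^2]$ and the right-hand side is at least
$2\|C\|^2$.

(b) The polynomials $S$ and $I_{2m}(\sum_a u_a\otimes u_a)$ have the same terms
of degree $2m$, so the second one is $J_{2m}S$. Therefore
\[
\E[(J_{2m}S)^2]\leq(2m)!\sum_{a,b}\langle u_a,u_b\rangle^2
=\binom{2m}{m}\|C\|^2 .
\]
For $0<j<2m$ the relation $T=AS$ gives $\|J_jS\|_2\leq 2m\|J_jT\|_2$. It
remains to add up the squares.

(c) The Cauchy--Schwarz inequality gives $\|DS\|^2\leq 4mST$, so by (P3)
\[
\E[S^2(S-T)]=\frac1m\E[S\|DS\|^2]\leq 4\,\E[S^2T].
\]
By H\"older's inequality,
$\E[S^3]\leq5\,\E[S^2T]\leq 5\|S\|_3^2\|T\|_3$.
\end{proof}

\section{Main result}

Let $n\geq2$. Applying Lemma \ref{key} to $F,DF,\dots,D^{n-1}F$, we obtain
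estimates for a single multiple integral $F$.

\begin{lemma}\label{est}
Let $F=I_n(f)$ with $f\in H^{\odot n}$ and $\E[F^2]=1$, and put
\[
v=\E\Big[\Big(\frac1n\|DF\|^2-1\Big)^2\Big],\qquad
c=(n!)^2\sum_{l=1}^{n-1}\|f\otimes_lf\|^2 .
\]
Then
\begin{gather}
v\leq\E[F^4]-3, \label{four}\\
2c\leq v\leq(4n)^{2n}c, \label{contr}\\
\E[F^6]\leq5^{3n}, \label{six}\\
\big|\E[e^{itF}]-e^{-t^2/2}\big|\leq\sqrt v\qquad(t\in\mathbb{R}).
\label{char}
\end{gather}
\end{lemma}

\begin{proof}
Suppose first that $f$ is finite. For $0\leq r\leq n$, the vector
$\sqrt{(n-r)!/n!}\,D^rF$ has components
\[
\sqrt{n!/(n-r)!}\ I_{n-r}(f(a,\cdot)),\qquad a=(i_1,\dots,i_r).
\]
By (P2) its squared norm $S_r$ has mean one, and for $r<n$ its covariance
matrix is $C_r=n!\,f\otimes_{n-r}f$. Moreover
\[
S_0=F^2,\qquad S_1=\frac1n\|DF\|^2,\qquad S_n=1,\qquad C_0=1 .
\]
For $r<n$, Lemma \ref{key} applies to this vector with $m=n-r$, $S=S_r$ and
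$T=S_{r+1}$. Writing $v_r=\Var S_r$, we get
\begin{equation}\label{rec}
2\|C_r\|^2+v_{r+1}\ \leq\ v_r\ \leq\ 4^n\|C_r\|^2+4n^2v_{r+1}.
\end{equation}
Here $v_0=\E[F^4]-1$, $v_1=v$ and $v_n=0$. The left inequality for $r=0$ is
(\ref{four}), and iterating both inequalities over $r=1,\dots,n-1$ gives
(\ref{contr}). Iterating (c) gives $\|S_r\|_3\leq5^{n-r}$, which for $r=0$ is
(\ref{six}).

Next let $\varphi(t)=\E[e^{itF}]$. Since $F=-LF/n$, (P3) yields
\[
\varphi'(t)=i\,\E[Fe^{itF}]=-t\,\E[S_1e^{itF}],
\]
so that $|\varphi'(t)+t\varphi(t)|\leq|t|\sqrt v$. Multiplying by $e^{t^2/2}$
and integrating, we find
$|e^{t^2/2}\varphi(t)-1|\leq(e^{t^2/2}-1)\sqrt v$, which implies (\ref{char}).

For general $f$, choose finite symmetric tensors $g_d\to f$ with
$\|g_d\|=\|f\|$. The bounds on $\|S_0\|_3$ and $\|S_1\|_3$, rescaled and applied
to $g_d-g_{d'}$, show that $I_n(g_d)$ and $DI_n(g_d)$ are Cauchy sequences in
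$L^6$. By (P2) their limits are $F$ and $DF$. Hence
(\ref{four})--(\ref{char}) pass to the limit.
\end{proof}

\medskip

The theorem of \cite{NuPe,NuOr} now follows.

\begin{theorem}\label{main}
Let $n\geq2$, and let $F_k=I_n(f_k)$, with $f_k\in H^{\odot n}$, satisfy
$\E[F_k^2]\to1$. Then, as $k\to\infty$, each of these four conditions implies
the other three:
\begin{description}
\item[i)] $F_k$ converges in distribution to $N(0,1)$;
\item[ii)] $\E[F_k^4]\to3$;
\item[iii)] $\|f_k\otimes_lf_k\|_{H^{\otimes2(n-l)}}\to0$ for every
$l=1,\dots,n-1$;
\item[iv)] $\|DF_k\|_H^2\to n$ in $L^2(\Omega)$.
\end{description}
\end{theorem}

\begin{proof}
Dividing $F_k$ by $\|F_k\|_2$, which tends to one, affects none of the
conditions. So we may assume that $\E[F_k^2]=1$ and use Lemma \ref{est}.

[$\mathrm{i)\Rightarrow ii)}$] By (\ref{six}), the variables $F_k^4$ are
uniformly integrable, so their means converge to the fourth moment of
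$N(0,1)$.

[$\mathrm{ii)\Rightarrow iv)}$] This follows from (\ref{four}).

[$\mathrm{iv)\Rightarrow i)}$] Use (\ref{char}) and L\'evy's continuity
theorem.

[$\mathrm{iii)\Leftrightarrow iv)}$] This follows from (\ref{contr}).
\end{proof}

\medskip

The same estimates recover Corollary 5 of \cite{NuOr}.

\begin{corollary}
If $F$ has variance one and lies in a Wiener chaos of order $n\geq2$, then
$\E[F^4]>3$ and $\E[\|DF\|^4]>n^2$. In particular, $F$ is not Gaussian.
\end{corollary}

\begin{proof}
Write $F=I_n(f)$. The matrix $n!\,f\otimes_{n-1}f$ has trace one, so $c>0$,
and $v>0$ by (\ref{contr}). Now use (\ref{four}) and
$\E[\|DF\|^4]=n^2(1+v)$.
\end{proof}

\end{document}
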